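\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fs{\mathfrak s}
\newcommand\fu{\mathfrak u}
\newcommand\fS{\mathfrak S}
\newcommand\fU{\mathfrak U}
\newcommand\finf{\mathfrak{inf}}
\newcommand\fann{\mathfrak{ann}}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\bbH{\mathbb H}
\newcommand\bbV{\mathbb V}
\newcommand\bbC{\mathbb C}
\newcommand\Kh{\kappa_H}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\im{\operatorname{im}}

\begin{document}

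\title[A short proof of the symmetry gap theorem]{A short proof of the symmetry gap theorem\\ for parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov and The bounded the symmetry dimension of a non-flat regular, normal parabolic geometry by the dimension of a Tanaka prolongation. They showed that, with a few exceptions, the bound is attained for complex and split-real groups. We give a short proof of both statements. The largest prolongation turns out to be the kernel of a character of a second parabolic subalgebra. This gives a closed formula for the bound, and Kostant's theorem for the second parabolic gives the symmetry algebra of a model attaining it.
\end{abstract}

\maketitle

\section{Introduction}

A generic rank two distribution on a $5$-manifold has at most $14$ independent infinitesimal symmetries, and at most $7$ unless it is flat. Gaps of this kind were found one structure at a time, by Tresse, Cartan, Egorov and others; see \cite{KT1} for the history. Many of these structures are regular, normal parabolic geometries $(\cG\to M,\omega)$ of some type $(G,P)$. The flat ones have $\dim\fg$ local symmetries, and the \emph{gap problem} asks for the largest dimension $\fS$ of the symmetry algebra $\finf(\cG,\omega)$ of a non-flat one.

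Kruglikov and The \cite{KT1} gave a uniform answer. Each nonzero value $\phi$ allowed for the harmonic curvature determines a graded subalgebra $\fa^\phi\subset\fg$, the Tanaka prolongation of its annihilator. Let $\fU$ be the largest of the numbers $\dim\fa^\phi$. We reprove their main results \cite[Thms.\ 2.4.6, 4.1.5, 4.1.6, 4.1.8]{KT1}:
\begin{itemize}
\item For every real or complex $(G,P)$, we have $\fS\le\fU<\dim\fg$ (Theorem \ref{T:upper}).
\item If $G$ is complex or split-real and $G/P$ has no factor $A_1/P_1$, $A_2/P_1$, $A_2/P_{1,2}$ or $B_2/P_1$, then $\fS=\fU$. Every geometry attaining this value is locally homogeneous near each non-flat point (Theorem \ref{T:main}).
\item There is a corresponding statement for each irreducible component $\bbV_\mu$ of the harmonic curvature module (Theorem \ref{T:component}).
\end{itemize}
The proof also gives the bound for $\bbV_\mu$ in closed form:
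\[
\fU_\mu=\dim\fq_\mu-1 .
\]
Here $\fq_\mu$ is the parabolic subalgebra obtained by crossing the Dynkin nodes at which the lowest weight $\mu$ has a nonzero coefficient. The finer analysis of the excluded factors in \cite[\S4.3]{KT1} is a separate matter, and we do not revisit it.

The upper bound was first proved on a dense set of ``regular'' points. It was extended to all points in \cite[Thm.\ 3.3]{KT2} by differentiating the harmonic curvature, and Kessy and The \cite{KeT} streamlined that method in their work on ODEs. In \S\ref{S:upper} we write out this argument using constant vector fields, and claim no novelty for it. Two more ideas are taken from \cite{KT1}. One is degeneration to a lowest weight vector, for which that paper acknowledges B.~Doubrov. The other is to deform the bracket of $\fa^\phi$ by $\phi$. The deformation was later used by The \cite{The} to prove uniqueness of models, and by Erickson \cite{Er}, who built global models from its non-positive part.

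What we simplify is the longer half of the proof, namely the computation of $\fU$ and its sharpness. There are three changes.
\begin{enumerate}
\item In \cite[\S\S3.3--3.5]{KT1}, the prolongation of a lowest weight vector is computed degree by degree. It is then tested for rigidity and compared across twistor spaces. We observe that, after adding the Cartan subalgebra, it contains a Borel subalgebra. So it is determined by the simple roots alone (Proposition \ref{P:parabolic}).
\item The Jacobi identity for the deformed bracket is obtained in \cite{KT1} through that rigidity and twistor analysis. We get it by applying Kostant's theorem to $\fq_\mu$ (Lemma \ref{L:jacobi}).
\item The model is built in \cite[Lemma 4.1.4]{KT1} by gluing a ``semi-local'' Lie group, because the isotropy subgroup need not be closed. We restrict a Maurer--Cartan form to a small transversal, so that no isotropy subgroup is needed (Lemma \ref{L:model}).
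\end{enumerate}
Apart from textbook Lie theory and the basic definitions and facts of \S\ref{S:background}, the only result we quote is Kostant's theorem.

\medskip
{\bf Conventions:} Base manifolds are connected. Real geometries are smooth and complex ones are holomorphic. No simple ideal of $\fg$ lies in $\fp$. Simple roots are numbered as in Bourbaki. Factors of $G/P$ are taken up to isomorphism, so $A_2/P_2$ counts as $A_2/P_1$. Numbered references to \cite{KT1} follow the arXiv version.

\section{The upper bound}\label{S:upper}

\subsection{Background on parabolic geometries}\label{S:background}
We follow \cite[\S\S1.5, 3.1]{CS}. Let $G$ be a real or complex semisimple Lie group and $P$ a parabolic subgroup. There is a grading $\fg=\bigoplus_k\fg_k$, by the eigenvalues of an element $Z\in\fg_0$, such that $\fg_{-1}$ generates $\fg_-=\bigoplus_{k<0}\fg_k$. With $\fg^k=\bigoplus_{i\ge k}\fg_i$, we have $\fp=\fg^0$ and $\fp_+=\fg^1$, and $P$ preserves each $\fg^k$.

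The Killing form identifies $\bigwedge^2\fp_+\otimes\fg$ with the alternating maps $\fg\times\fg\to\fg$ that vanish when an argument lies in $\fp$. These are the $2$-cochains of $\fg_-$ with values in $\fg$. The differential is
\begin{equation}\label{E:d}
\partial\phi(x,y,z)=\sum_{\rm cyclic}\bigl([x,\phi(y,z)]-\phi([x,y],z)\bigr),\qquad x,y,z\in\fg_- ,
\end{equation}
and Kostant's codifferential $\partial^*$ is $P$-equivariant. A cochain is \emph{harmonic} if it is killed by both. The algebra $\fp_+$ acts trivially on the $P$-module $\bbH=\ker\partial^*/\im\partial^*\cong H^2(\fg_-,\fg)$, and each class has a unique harmonic representative \cite[\S\S3.1.11--3.1.12]{CS}. Let $\bbH_+\subset\bbH$ be the sum of the positive eigenspaces of $Z$.

Let $(\pi:\cG\to M,\omega)$ be a Cartan geometry of type $(G,P)$. Write $\hat X=\omega^{-1}(X)$ for $X\in\fg$. For $X\in\fp$ this is a fundamental vector field, and equivariance of $\omega$ gives
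\begin{equation}\label{E:hat}
[\hat X,\hat Y]=\widehat{[X,Y]},\qquad X\in\fp,\ Y\in\fg .
\end{equation}
The curvature $\kappa(X,Y)=d\omega(\hat X,\hat Y)+[X,Y]$ is a $P$-equivariant function $\cG\to\bigwedge^2\fp_+\otimes\fg$. The geometry is \emph{regular} if $\kappa(\fg^i,\fg^j)\subset\fg^{i+j+1}$, and \emph{normal} if $\partial^*\kappa=0$. When both hold, the class of $\kappa$ is the \emph{harmonic curvature} $\Kh:\cG\to\bbH_+$, which vanishes identically only if $\kappa$ does. We assume $\bbH_+\ne0$, since otherwise all such geometries are flat. A point $\pi(u)$ is \emph{non-flat} if $\Kh(u)\neq0$.

The algebra $\finf(\cG,\omega)$ consists of the $P$-invariant vector fields $\xi$ with $\cL_\xi\omega=0$. For any vector field $\xi$, with $s=\omega(\xi)$, Cartan's formula reads
\begin{equation}\label{E:Lie}
\cL_\xi\omega=ds+[\omega,s]-\kappa(\omega,s).
\end{equation}
So for a symmetry, $s$ satisfies a linear ODE along every curve. As $M$ is connected, $\xi\mapsto\omega(\xi(u))$ embeds $\finf(\cG,\omega)$ in $\fg$ for each $u\in\cG$. Intersect the image with $\fg^k$ and project to $\fg_k$ to get $\fs_k(u)$. Then $\fs(u)=\bigoplus_k\fs_k(u)$ has the same dimension as $\finf(\cG,\omega)$. By \eqref{E:Lie}, two symmetries satisfy $\omega([\xi,\eta])=\kappa(\omega\xi,\omega\eta)-[\omega\xi,\omega\eta]$. Hence $\fs(u)$ is a graded subalgebra of $\fg$ when the geometry is regular, as in \cite{CN}.

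\subsection{Symmetries lie in the Tanaka prolongation}
For $\phi\in\bbH$, define $\fa^\phi=\bigoplus_k\fa_k$ by
\[
\fa_k=\fg_k\ \ (k<0),\qquad \fa_0=\fann(\phi)\subset\fg_0,\qquad \fa_k=\{X\in\fg_k\mid[X,\fg_{-1}]\subset\fa_{k-1}\}\ \ (k>0).
\]
This is a subalgebra. Indeed, $[\fa_i,\fa_j]\subset\fa_{i+j}$ holds for $i<0$ because $\fg_{-1}$ generates $\fg_-$, and it is clear for $i=j=0$. The other cases follow from the Jacobi identity by induction on $i+j$. Writing $[X,Y_1,\dots,Y_k]=[\cdots[[X,Y_1],Y_2],\dots,Y_k]$, we have
\begin{equation}\label{E:ak}
\fa_k=\{X\in\fg_k\mid [X,Y_1,\dots,Y_k]\cdot\phi=0\ \text{ for all }Y_i\in\fg_{-1}\},\qquad k\ge0 .
\end{equation}
Put $\fU=\max\{\dim\fa^\phi\mid0\ne\phi\in\bbH_+\}$. For real $\fg$, let $\fU^\bbC$ be the same number for the complexification.

\begin{thm}\label{T:upper}
For a regular, normal geometry of type $(G,P)$ and every $u\in\cG$,
\[
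\fs(u)\subset\fa^{\Kh(u)},\qquad\text{so}\qquad\dim\finf(\cG,\omega)\le\dim\fa^{\Kh(u)} .
\]
If equality holds, the geometry is locally homogeneous near $\pi(u)$. Moreover $\fS\le\fU<\dim\fg$, and $\fU\le\fU^\bbC$ in the real case.
\end{thm}

\begin{proof}
We claim that for $k\ge0$, $X\in\fg^k$ and $Y_1,\dots,Y_k\in\fg_{-1}$,
\begin{equation}\label{E:key}
\hat X\hat Y_1\cdots\hat Y_k\,\Kh=-[X,Y_1,\dots,Y_k]\cdot\Kh .
\end{equation}
For $k=0$ this is equivariance. For $k>0$, put $f=\hat Y_2\cdots\hat Y_k\Kh$. By \eqref{E:hat}, the left side is $\hat Y_1\hat Xf+\widehat{[X,Y_1]}f$. Both $X$ and $[X,Y_1]$ lie in $\fg^{k-1}$, so induction applies to both terms. It gives $\hat Xf=0$, because $[X,Y_2,\dots,Y_k]\in\fp_+$ acts trivially on $\bbH$. The second term is the right side of \eqref{E:key}.

A symmetry $\xi$ commutes with every $\hat Y$ and kills $\kappa$, so it kills $\hat Y_1\cdots\hat Y_k\Kh$. If $X=\omega(\xi(u))\in\fg^k$, the left side of \eqref{E:key} therefore vanishes at $u$. The right side depends only on the $\fg_k$-component of $X$, so \eqref{E:ak} gives $\fs_k(u)\subset\fa_k^{\Kh(u)}$. For $k<0$ there is nothing to prove.

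In the case of equality, $\fs(u)\supset\fg_-$. The symmetries then span $T_{\pi(u)}M$, and their flows are transitive near $\pi(u)$.

Taking $u$ with $\Kh(u)\ne0$ gives $\fS\le\fU$. Since $Z$ is invertible on $\bbH_+$, it lies in no $\fa^\phi$ with $0\neq\phi\in\bbH_+$, so $\fU<\dim\fg$. Finally, the linear equations \eqref{E:ak} have the same rank over $\mathbb R$ and $\bbC$, so $\fU\le\fU^\bbC$.
\end{proof}

\section{The largest prolongation}

From now on $\fg$ is complex or split-real.

\subsection{Roots and Kostant's theorem}
Choose a split Cartan subalgebra $\fh\subset\fg_0$ and positive roots $\Delta^+$ whose root spaces lie in $\fp$. Let $\alpha_i$, $h_i$ and $\sigma_i$ be the simple roots, coroots and reflections. Let $e_\alpha$ be root vectors, $\rho$ the half-sum of $\Delta^+$, and $\fn_-$ the sum of the negative root spaces.

A set $S$ of simple roots gives a decomposition $\fg=\fu_S^-\oplus\fl_S\oplus\fu_S^+$. Here $\fl_S$ is generated by $\fh$ and the $e_{\pm\alpha}$ with $\alpha\in S$, while $\fu_S^\pm$ collects the remaining positive or negative root spaces. The subalgebras containing $\fh\oplus\fn_-$ are exactly the parabolics $\fu_S^-\oplus\fl_S$ \cite[Ch.\ VIII, \S3]{Bou}. We have $\fg_0=\fl_{S_0}$ and $\fp_+=\fu^+_{S_0}$, where $S_0$ is the set of simple roots of degree $0$. The other simple roots have degree $1$ and are called \emph{crossed}.

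Let $\lambda$ be the highest root of a simple ideal of $\fg$, and let $w=\sigma_j\sigma_k$ with $j\ne k$. Then $\Delta^+\cap w\Delta^-=\{\alpha_j,\sigma_j\alpha_k\}$. Put
\begin{equation}\label{E:phi}
\phi_\mu=e_{\alpha_j}\wedge e_{\sigma_j\alpha_k}\otimes e_{-w\lambda},\qquad
\mu=\alpha_j+\sigma_j\alpha_k-w\lambda=\rho-w(\lambda+\rho).
\end{equation}
Since $\rho$ and $\lambda+\rho$ are strictly dominant, the weight $\mu$ is nonzero and determines $(w,\lambda)$. Note that \eqref{E:phi} does not refer to any parabolic.

\begin{thm}[Kostant \cite{Kos}; see {\cite[Thm.\ 3.3.5]{CS}}]\label{T:Kostant}
Let $S$ be any set of simple roots. The harmonic $2$-cochains of $\fu_S^-$ with values in $\fg$ form a direct sum of irreducible $\fl_S$-submodules of $\bigwedge^2\fu_S^+\otimes\fg$. There is one summand for each pair $(w,\lambda)$ as above with $w^{-1}S\subset\Delta^+$, and its lowest weight vector is $\phi_\mu$.
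\end{thm}

The split-real case follows from the complex one, because all the operators and the vectors $\phi_\mu$ are real. Taking $S=S_0$, we write $\bbH=\bigoplus\bbV_\mu$, where $\bbV_\mu$ has lowest weight vector $\phi_\mu$. Then $\bbV_\mu\subset\bbH_+$ exactly when $\mu(Z)>0$.

\subsection{Reduction to a lowest weight vector}
Put $\fU_\mu=\max\{\dim\fa^\phi\mid0\ne\phi\in\bbV_\mu\}$. An element of $\fg_0$ that kills $\phi\in\bbH$ kills each component of $\phi$. Hence
\begin{equation}\label{E:max}
\fU=\max\{\fU_\mu\mid\bbV_\mu\subset\bbH_+\}.
\end{equation}

\begin{lemma}\label{L:lowest}
We have $\fU_\mu=\dim\fa^{\phi_\mu}$.
\end{lemma}

\begin{proof}
The equations \eqref{E:ak} depend linearly on $\phi$, so $\dim\fa^\phi$ is upper semicontinuous in $\phi$. It is also invariant under rescaling and under $\exp\fg_0$. Let $0\neq\phi\in\bbV_\mu$, and let $N\in\fg_0$ be a negative root vector with $N\phi\ne0$. If $m$ is maximal with $N^m\phi\ne0$, then $m!\,t^{-m}\exp(tN)\phi\to N^m\phi$ as $t\to\infty$. So replacing $\phi$ by $N^m\phi$ does not decrease $\dim\fa^\phi$. All sufficiently long products of negative root vectors act as zero, so after finitely many replacements $\phi$ is a lowest weight vector.
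\end{proof}

\subsection{The parabolic attached to a weight}
Let $S_\mu=\{\alpha_i\mid\mu(h_i)=0\}$. Put $\fl_\mu=\fl_{S_\mu}$, $\fu_\mu=\fu^-_{S_\mu}$ and $\fq_\mu=\fu_\mu\oplus\fl_\mu$. Extending $\mu$ by zero on the root spaces gives a nonzero character of $\fq_\mu$.

\begin{prop}\label{P:parabolic}
For each $\bbV_\mu\subset\bbH$, the algebra $\fa^{\phi_\mu}$ is the kernel of $\mu$ on $\fq_\mu$. Thus
\begin{equation}\label{E:formula}
\fU_\mu=\dim\fq_\mu-1=\tfrac12(\dim\fg+\dim\fl_\mu)-1 .
\end{equation}
\end{prop}

\begin{proof}
Write $\fa=\fa^{\phi_\mu}$. As $\phi_\mu$ is a weight vector, $\fh$ normalizes $\fa$. So $\fa$ is the sum of $\fa\cap\fh=\ker(\mu|_\fh)$ and some root spaces. As $\phi_\mu$ is a lowest weight vector, $\fa\supset\fn_-$. Therefore $\fa+\fh=\fu_S^-\oplus\fl_S$, where $S=\{\alpha_i\mid e_{\alpha_i}\in\fa\}$. It remains to show that $S=S_\mu$.

If $e_{\alpha_i}\in\fa$, then $[e_{\alpha_i},e_{-\alpha_i}]\in\fa\cap\fh$, so $\mu(h_i)=0$. Conversely, let $\mu(h_i)=0$. If $\alpha_i$ has degree $0$, then $\phi_\mu$ is a lowest weight vector of weight zero for the corresponding $\mathfrak{sl}_2$, so $e_{\alpha_i}$ kills it. If $\alpha_i$ has degree $1$, then, $\alpha_i$ being simple, $[e_{\alpha_i},\fg_{-1}]\subset\langle h_i\rangle+\fn_-\subset\fa$. In both cases $e_{\alpha_i}\in\fa$.
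\end{proof}

\begin{remark}
The subspace $\fa^{\phi_\mu}$ thus does not depend on $\fp$, and it has a positive part exactly when $S_\mu$ contains a crossed root. This recovers the twistor invariance and the rigidity criterion of \cite[Thm.\ 3.5.4, Lemma 3.4.3]{KT1}. Formula \eqref{E:formula} is a closed form of the Dynkin diagram recipe given there.
\end{remark}

\section{Sharpness of the bound}

\subsection{Deforming the bracket}
Fix $\bbV_\mu\subset\bbH$, with corresponding pair $(w,\lambda)$. Regard $\phi=\phi_\mu$ as an alternating map $\fg\times\fg\to\fg$, and write $\fa=\fa^{\phi}$.

\begin{lemma}\label{L:jacobi}
If $w\lambda\in\Delta^+$, then $[x,y]'=[x,y]-\phi(x,y)$ is a Lie bracket on $\fa$.
\end{lemma}

\begin{proof}
The values of $\phi$ are multiples of $e_{-w\lambda}\in\fn_-\subset\fa$, so $\fa$ is closed under $[\cdot,\cdot]'$. The roots $\alpha_j$ and $\sigma_j\alpha_k$ lie in $w\Delta^-$ and $w\lambda$ does not. Hence $\phi(e_{-w\lambda},\cdot)=0$, and so $\phi(\phi(x,y),z)=0$. This leaves
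\[
J(x,y,z):=\sum_{\rm cyclic}[[x,y]',z]'=\sum_{\rm cyclic}\bigl([x,\phi(y,z)]-\phi([x,y],z)\bigr).
\]

For $\alpha_i\in S_\mu$, we have $(w(\lambda+\rho))(h_i)=(\rho-\mu)(h_i)=1$. Since $\lambda+\rho$ is dominant, $w^{-1}\alpha_i\in\Delta^+$. So Theorem \ref{T:Kostant} applies to $\phi$ with $S=S_\mu$. It shows that $\phi$ vanishes when an argument lies in $\fl_\mu$, that $\phi$ is a cocycle of $\fu_\mu$, and that $\phi$ generates an irreducible $\fl_\mu$-module of lowest weight $\mu$. This module is a line, because $\mu$ vanishes on the coroots of $\fl_\mu$. Hence $\fl_\mu\cap\fa$ kills $\phi$.

By Proposition \ref{P:parabolic}, $\fa=\fu_\mu\oplus(\fl_\mu\cap\fa)$. If $x,y,z\in\fu_\mu$, then $J(x,y,z)=0$ is the cocycle condition \eqref{E:d}. If $z\in\fl_\mu\cap\fa$, then for any $x,y$,
\[
J(x,y,z)=[z,\phi(x,y)]-\phi([z,x],y)-\phi(x,[z,y])=(z\cdot\phi)(x,y)=0 .
\]
As $J$ is alternating, it vanishes on $\fa$.
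\end{proof}

\subsection{A model on a transversal}
We use the standard description of a Cartan connection in a gauge \cite[Ch.\ 5]{Sh}.

\begin{lemma}\label{L:model}
Let $\phi\in\bigwedge^2\fp_+\otimes\fg$, and let $\fa\supset\fg_-$ be a subspace of $\fg$ that is a Lie algebra under $[x,y]'=[x,y]-\phi(x,y)$. Then there is a Cartan geometry of type $(G,P)$ on a trivial bundle $\cG=M\times P$ with $\kappa(m,p)=p^{-1}\cdot\phi$ and $\dim\finf(\cG,\omega)\ge\dim\fa$.
\end{lemma}

\begin{proof}
Let $F$ be a Lie group with Lie algebra $(\fa,[\cdot,\cdot]')$. Let $M\subset F$ be the exponential of a small ball in $\fg_-$, and let $\vartheta$ be the restriction to $M$ of the left Maurer--Cartan form of $F$. It takes values in $\fa\subset\fg$. The induced map $T_mM\to\fg/\fp$ is an isomorphism at $m=1$, hence at every $m$ if the ball is small. So
\[
\omega=\Ad_{p^{-1}}\vartheta+p^{-1}dp
\]
is a Cartan connection on $M\times P$. The Maurer--Cartan equation of $F$ says that
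\[
d\vartheta(v,v')+[\vartheta v,\vartheta v']=\phi(\vartheta v,\vartheta v').
\]
Thus $\kappa(m,1)=\phi$, and equivariance gives $\kappa(m,p)$.

For $X\in\fa$, define $s:M\to\fa$ by $s(m)=\Ad^F_{m^{-1}}X$, using the adjoint action of $F$. Then $ds+[\vartheta,s]'=0$. Let $\xi$ be the $P$-invariant vector field with $\omega(\xi)=s$ along $M\times\{1\}$. Because $\xi$ is $P$-invariant, $\cL_\xi\omega$ is horizontal and equivariant. By \eqref{E:Lie}, its restriction to $M\times\{1\}$ is
\[
ds+[\vartheta,s]-\phi(\vartheta,s)=ds+[\vartheta,s]'=0 .
\]
So $\xi$ is a symmetry. The linear map $X\mapsto\xi$ is injective, since $s(1)=X$.
\end{proof}

\subsection{The gap theorem}
We first locate the failures of the hypothesis of Lemma \ref{L:jacobi}, as in \cite[Lemma 4.1.2]{KT1}.

\begin{lemma}\label{L:exceptions}
Let $\bbV_\mu\subset\bbH$ have $w\lambda\in\Delta^-$. Then the factor of $G/P$ to which $\lambda$ belongs is one of
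\begin{equation}\label{E:list}
A_1/P_1,\quad A_2/P_1,\quad A_2/P_{1,2},\quad B_2/P_1,\quad B_2/P_{1,2}.
\end{equation}
In the last case, $w=\sigma_1\sigma_2$ in the numbering of that factor.
\end{lemma}

\begin{proof}
We have $\lambda\in\Delta^+\cap w^{-1}\Delta^-=\{\alpha_k,\sigma_k\alpha_j\}$. If $\lambda$ is simple, its ideal is $A_1$. Otherwise $\lambda=\alpha_j+m\alpha_k$ with $m\geq1$, so the ideal has rank two. Since $\lambda$ has a coefficient equal to $1$, the ideal is $A_2$, or it is $B_2$ with $(j,k)=(1,2)$. Finally, $\alpha_j$ is crossed because $w^{-1}\alpha_j\in\Delta^-$.
\end{proof}

For $\bbV_\mu\subset\bbH_+$, define $\fS_\mu$ like $\fS$, but among geometries whose harmonic curvature takes values in $P\cdot\bbV_\mu$. (This set is just $\bbV_\mu$, unless $G$ is disconnected and $P$ permutes the components.)

\begin{thm}\label{T:component}
Let $G$ be complex or split-real semisimple, and let $\bbV_\mu\subset\bbH$.
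\begin{enumerate}
\item[(a)] If $w\lambda\in\Delta^+$, there is a non-flat normal geometry with $\Kh$ valued in $P\cdot\bbV_\mu$ and $\dim\finf(\cG,\omega)\ge\fU_\mu$. It is regular if $\mu(Z)>0$.
\item[(b)] Let $\mu(Z)>0$. Then $\fS_\mu\le\fU_\mu$. If $w\lambda\in\Delta^+$, in particular if $G/P$ has no factor in the list \eqref{E:list}, then
\[
\fS_\mu=\fU_\mu=\dim\fa^{\phi_\mu}=\dim\fq_\mu-1,
\]
and every geometry attaining $\fS_\mu$ is locally homogeneous near each non-flat point.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Lemmas \ref{L:jacobi} and \ref{L:model} give a geometry with $\kappa(m,p)=p^{-1}\cdot\phi_\mu$ and at least $\dim\fa^{\phi_\mu}=\fU_\mu$ symmetries. The cochain $\phi_\mu$ is nonzero and harmonic, of homogeneity $\mu(Z)$. Since $P$ commutes with $\partial^*$ and preserves the filtration, the claims follow.

(b) Over a non-flat point, choose $u$ with $0\ne\Kh(u)\in\bbV_\mu$. Theorem \ref{T:upper} gives
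\[
\dim\finf(\cG,\omega)\le\dim\fa^{\Kh(u)}\le\fU_\mu .
\]
If $w\lambda\in\Delta^+$, then (a) shows that $\fU_\mu$ is attained. For any geometry attaining it, both inequalities are equalities, so Theorem \ref{T:upper} gives local homogeneity.
\end{proof}

\begin{thm}\label{T:main}
Let $G$ be complex or split-real semisimple, and suppose that $G/P$ has no factor $A_1/P_1$, $A_2/P_1$, $A_2/P_{1,2}$ or $B_2/P_1$. Then
\[
\fS=\fU=\max\{\dim\fq_\mu-1\mid\bbV_\mu\subset\bbH_+\},
\]
and every geometry attaining $\fS$ is locally homogeneous near each non-flat point.
\end{thm}

\begin{proof}
By \eqref{E:max}, we can choose $\bbV_\mu\subset\bbH_+$ with $\fU_\mu=\fU$. Suppose that $w\lambda\in\Delta^-$. By Lemma \ref{L:exceptions}, $\lambda=\alpha_1+2\alpha_2$ and $w=\sigma_1\sigma_2$ in a factor $B_2/P_{1,2}$, so $\mu=3\alpha_1+\alpha_2$. Consider $w'=\sigma_2\sigma_1$ instead. It gives the component of $\bbH_+$ with lowest weight $\mu'=3\alpha_2$, and $w'\lambda=\alpha_1\in\Delta^+$. Both $\mu$ and $\mu'$ are nonzero on $h_1$ and $h_2$, and both vanish on all other simple coroots. So $\fq_{\mu'}=\fq_\mu$ and $\fU_{\mu'}=\fU$.

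We may therefore assume that $w\lambda\in\Delta^+$. Then $\fU=\fS_\mu\le\fS\le\fU$ by Theorems \ref{T:component} and \ref{T:upper}. A geometry with $\fU$ symmetries has $\dim\finf(\cG,\omega)=\dim\fa^{\Kh(u)}$ whenever $\Kh(u)\neq0$, so Theorem \ref{T:upper} gives local homogeneity.
\end{proof}

\section{Examples}

Table \ref{Tab} evaluates \eqref{E:formula} for several complex or split-real geometries. The $\lambda_i$ are the fundamental weights, and $\fl_\mu$ is read off by deleting the nodes that occur in $\mu$. For ODE systems we list the component with $w=\sigma_2\sigma_1$. In the other rows $\bbH_+$ is irreducible. The values agree with those of \cite{KT1}.

\begin{table}[h]
\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{|l|c|c|c|c|}\hline
Geometry & $\fg$ & $-\mu$ & $\dim\fl_\mu$ & $\fS_\mu$\\ \hline\hline
$(2,3,5)$-distributions & $G_2$ & $-8\lambda_1+4\lambda_2$ & $2$ & $7$\\
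Projective, $n\ge4$ & $\mathfrak{sl}_{n+1}$ & $-4\lambda_1+\lambda_2+\lambda_3+\lambda_n$ & $(n-3)^2+3$ & $(n-1)^2+4$\\
Conformal, $n\ge7$ & $\mathfrak{so}_{n+2}$ & $-4\lambda_1+2\lambda_3$ & $\binom{n-4}2+5$ & $\binom{n-1}2+6$\\
$m\ge3$ second order ODEs & $\mathfrak{sl}_{m+2}$ & $-4\lambda_2+3\lambda_3+\lambda_{m+1}$ & $(m-2)^2+5$ & $m^2+5$\\
Contact, type $E_8/P_8$ & $E_8$ & $\lambda_6+\lambda_7-4\lambda_8$ & $48$ & $147$\\ \hline
\end{tabular}
\medskip
\caption{Submaximal symmetry dimensions from formula \eqref{E:formula}}
\label{Tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 7--9}, Springer, 2005.

\bibitem{CN} A.~\v{C}ap, K.~Neusser, \emph{On automorphism groups of some types of generic distributions}, Differential Geom. Appl. {\bf 27} (2009), 769--779.

\bibitem{CS} A.~\v{C}ap, J.~Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. {\bf 154}, Amer. Math. Soc., 2009.

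\bibitem{Er} J.~W.~Erickson, \emph{Higher rank parabolic geometries with essential automorphisms and nonvanishing curvature}, arXiv:2202.08881.

\bibitem{KeT} J.~A.~Kessy, D.~The, \emph{Symmetry gaps for higher order ordinary differential equations}, arXiv:2110.03954.

\bibitem{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. {\bf 74} (1961), 329--387.

\bibitem{KT1} B.~Kruglikov, D.~The, \emph{The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. {\bf 723} (2017), 153--215; arXiv:1303.1307.

\bibitem{KT2} B.~Kruglikov, D.~The, \emph{Jet-determination of symmetries of parabolic geometries}, Math. Ann. {\bf 371} (2018), 1575--1613; arXiv:1604.07149.

\bibitem{Sh} R.~W.~Sharpe, \emph{Differential Geometry: Cartan's Generalization of Klein's Erlangen Program}, Grad. Texts in Math. {\bf 166}, Springer, 1997.

\bibitem{The} D.~The, \emph{On uniqueness of submaximally symmetric parabolic geometries}, arXiv:2107.10500.

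\end{thebibliography}

\end{document}
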